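\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Fluxbranes, Torsion Cycles, and Partial Confinement\\ from Verlinde's Monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fluxbranes generate the continuous magnetic 1-form symmetries of D-branes at a Calabi-Yau singularity. We determine which of them survive when a del Pezzo singularity is placed in an arbitrary compact Calabi-Yau threefold. The surviving group can be disconnected, in which case Verlinde's monopole breaks $U(1)^{(1)}_{\rm mag}$ only to $\Z_n$. Cveti\v{c}, Heckman, H\"ubner and Torres asked for compact geometries with this property. We construct them for $n=2,3,4,5,6$. They are smooth, projective and simply connected, and we compute the full surviving group in each case. We also show that no larger $n$ is possible when the relations among local 2-cycles are generated by roots and Weyl group identifications.
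\end{abstract}

\section{Introduction}

The global symmetries of a quantum field theory are encoded in its topological operators \cite{GKSW}. For a theory engineered in string theory, these operators come from branes wrapped on the asymptotic boundary of the internal space \cite{branes}. Cveti\v{c}, Heckman, H\"ubner and Torres proposed that for continuous symmetries the relevant branes are fluxbranes \cite{CHHT}. Later work has realized such operators by non-BPS branes and brane / anti-brane systems, and has examined their anomalies \cite{BGMR,CMR,BBCL,BR}. That work concerns holographic backgrounds. A separate question is what becomes of the operators once the internal space is compact.

Reference \cite{CHHT} addressed this question for Verlinde's monopole \cite{Verlinde}. The setting is a del Pezzo surface $S$ in a compact Calabi-Yau threefold $Y$, with a $U(1)$ ``hypercharge'' attached to a 2-cycle $\alpha$ of $S$. If $\alpha$ is trivial in $Y$, the monopole becomes dynamical and the magnetic 1-form symmetry is broken completely. The authors pointed out that confinement would be only partial if $\alpha$ had finite order $n>1$ in $H_2(Y)$, and they left open the construction of such a geometry.

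The difficulty is that torsion in $H_2(Y)$ is rare. It occurs for only 16 of the roughly $4.7\times10^8$ families of toric hypersurfaces \cite{BK}, and in some special constructions \cite{GP,BKOS}. Moreover, the torsion must be carried by a surface that can shrink to a point. The effective field theory of branes on torsion cycles has been studied \cite{CIM,MRZ}, but we know of no earlier compact Calabi-Yau example with a del Pezzo cycle of this kind.

In this note we extend the phase structure of \cite{CHHT} to arbitrary compactifications, and we show that the partially confining case exists. Our main result is the following.
\begin{quote}
\emph{For each $n\in\{2,3,4,5,6\}$ there is a smooth, simply connected, projective Calabi-Yau threefold $Y_n$ containing a del Pezzo surface $S$ of degree $n$, with a cycle $\alpha\in H_2(S)$ of order exactly $n$ in $H_2(Y_n)$. The fluxbrane symmetry of the local model is reduced to}
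\begin{equation}\label{main}
U(1)^{9-n}\ \longrightarrow\ U(1)^{k}\times\Z_n,\qquad k=4,2,1,0,0\ \text{ for }\ n=2,3,4,5,6 .
\end{equation}
\end{quote}
For $n=5,6$ no continuous factor remains. In Appendix \ref{app} we prove that $n\le 6$ for a natural class of gluings which contains these examples. Within that class, every possible order is therefore attained.

The construction combines Schoen's fiber products \cite{Schoen}, their quotients \cite{BD}, a flop of the kind that appears for joins of del Pezzo varieties \cite{Inoue}, and Davies' hyperconifold resolutions \cite{Davies}. The closest precedent is the work of Braun, Kreuzer, Ovrut and Scheidegger, who found $\Z_3\times\Z_3$ torsion curves in a free quotient of a Schoen threefold \cite{BKOS}. What is new here is that the torsion is placed on a contractible del Pezzo surface, and that the map from local to global homology is computed exactly.

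\section{Fluxbranes in a Compact Geometry}\label{sec:flux}

We first recall the local model of \cite{CHHT}. Homology has integer coefficients unless indicated. Let $\iota:S\to Y$ be the embedding, and let $X$ be a tubular neighborhood of $S$, which is a disk bundle in $K_S$. Write $Y^\circ$ for the closure of $Y\setminus X$. The Gysin sequence identifies $H_2(\partial X)$ with the lattice
\begin{equation}
L=\{\lambda\in H_2(S)\ :\ K_S\cdot\lambda=0\}.
\end{equation}
Each $\beta\in H_2(S)$ gives a 3-cycle $\Lambda_3(\beta)\subset\partial X$, the circle bundle over $\beta$. Its intersection with $\lambda\in L$ is $\beta\cdot\lambda$. Real combinations of these cycles define all characters $\eta\in\Hom(L,\R/\Z)$.

Wrap a flux 4-brane on such a combination and on a closed connected surface $\Sigma_2$ in spacetime. It couples to two fluxes $m,q\in L$, which count D3-brane and D5-brane charge:
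\begin{equation}
\beta\cdot m=\int_{\Sigma_2\times\Lambda_3(\beta)}(F_5-F_3\wedge B_2),\qquad \beta\cdot q=\int_{\Lambda_3(\beta)}F_3 .
\end{equation}
The reduced operator of \cite{CHHT} is the phase $e^{2\pi i\eta(m)}$ times a sum over the worldvolume flux $p$ through $\Sigma_2$. Normalizing that sum as an average, we obtain
\begin{equation}\label{U}
\mathcal U_\eta(\Sigma_2)=e^{2\pi i\eta(m)}\lim_{N\to\infty}\frac1{2N+1}\sum_{|p|\le N}e^{2\pi i p\,\eta(q)}
=e^{2\pi i\eta(m)}\,\delta_{\eta(q),0}.
\end{equation}
This is invariant under the large gauge transformation $m\to m+q$ for every $\eta$, rational or not.

Now switch on gravity. We follow the gluing approach used for discrete symmetries in \cite{Swamp}. A 3-chain $\Gamma$ in $Y^\circ$ with boundary on $\partial X$ has finite volume. A D3-brane on $\Gamma$ is a dynamical monopole, and a D5-brane on $\Gamma$ is a dynamical domain wall. The classes $\partial\Gamma$ form the kernel $M$ of $L\to H_2(Y^\circ)$. The map $H_2(Y^\circ)\to H_2(Y)$ is injective, because $H_3(Y,Y^\circ)\cong H_1(S)=0$. Hence
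\begin{equation}
M=\ker\big(\iota_*:L\to H_2(Y)\big).
\end{equation}

Moving the fluxbrane across a monopole shifts $m$ by $\partial\Gamma$, and moving it across a wall shifts $q$ by $\partial\Gamma$. In each case (\ref{U}) is unchanged for all $m,q$ if and only if $\eta(\partial\Gamma)=0$. The flux 2-brane that is created at a wall \cite{CHHT} has action $-2\pi i\,\eta(\partial\Gamma)\int H_3$, so it is trivial under the same condition. The surviving fluxbranes therefore form the group
\begin{equation}\label{A}
\mathcal A=\Hom(L/M,\R/\Z)\cong U(1)^k\times\Hom(T,\R/\Z),\qquad L/M\cong\Z^k\oplus T,
\end{equation}
where $T$ is finite.

These operators are gauged in the compact theory. Since $\R/\Z$ is divisible, every $\eta\in\mathcal A$ extends to a character of $H_2(Y^\circ)$. By Poincar\'e duality, the cycle wrapped by the fluxbrane then bounds a 4-chain in $Y^\circ$ with coefficients in $\R/\Z$. So $\eta(m)$ obeys a Gauss law: it is fixed by the D3-brane strings in the bulk that cross $\Sigma_2$.

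The two factors in (\ref{A}) have different effects. A hypercharge is massless exactly when its cycle vanishes in $H_2(Y;\R)$ \cite{Buican}, so $k$ counts the directions in $L$ with a St\"uckelberg mass. The group $T$ does not affect the masses, and it is the source of partial confinement.

\section{Verlinde's Monopole on a Torsion Cycle}

We now take the hypercharge cycle $\alpha\in L$ to have order $n$ in $H_2(Y)$. We describe the consequences first, and then construct the geometries.

\subsection{Defects and Selection Rules}

The gauge boson stays massless, and $M\cap\Z\alpha=n\Z\alpha$. Restricting (\ref{A}) to $\Z\alpha$ breaks $U(1)^{(1)}_{\rm mag}$ to $\Z_n$, as anticipated in \cite{CHHT}. A D3-brane monopole of charge $Q$ needs a chain with $\partial\Gamma=Q\alpha$, which exists only if $n$ divides $Q$. Flux tubes can therefore break only in groups of $n$.

In the same way, a bubble wall changes the D5-brane wrapping number on $\alpha$ by a multiple of $n$. A single D5-brane on $\alpha$ cannot unwind, even though its $U(1)$ is massless. The decay channel of \cite{Verlinde} is thus not a consequence of masslessness alone.

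Background $H_3$ flux does not remove these selection rules. In the Atiyah-Hirzebruch spectral sequence for twisted K-theory, the only differential into $H^4(Y)\cong H_2(Y)$ starts from $H^1(Y)=0$.

The restriction on monopoles is matched by new electric states. The linking pairing on $Y$ is perfect, so some torsion 3-cycle links $\alpha$ with value $1/n$. A D3-brane on that 3-cycle acquires the phase $e^{2\pi i/n}$ around a unit flux tube, and so it has hypercharge $1/n$ modulo integers. This is the mixing of brane and RR gauge fields found in \cite{CIM,MRZ}.

\subsection{Del Pezzo Surfaces from Torsion Sections}

Let $f:B\to\PP^1$ be one of the rational elliptic surfaces below. Here $a_i$ is a generic binary form of degree $i$, and $t$ is an affine coordinate on $\PP^1$. These are the standard models in which $(x,y)=(0,0)$ is a section of order $n$; see, e.g., \cite{AM}.
\begin{center}\small
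\begin{tabular}{c|l|l|l}
$n$&Weierstrass equation&Discriminant&Fibers\\\hline
2&$y^2=x^3+a_2x^2+a_4x$&$a_4^2(a_2^2-4a_4)$&$4I_2+4I_1$\\
3&$y^2+a_1xy+a_3y=x^3$&$a_3^3(a_1^3-27a_3)$&$3I_3+3I_1$\\
4&$y^2+a_1xy+a_1a_2y=x^3+a_2x^2$&$a_1^2a_2^4(a_1^2-16a_2)$&$2I_4+I_2+2I_1$\\
5&$y^2+(1-t)xy-ty=x^3-tx^2$&$t^5(t^2-11t-1)$&$2I_5+2I_1$\\
6&$y^2+(1-t)xy-(t+t^2)y=x^3-(t+t^2)x^2$&$t^6(t+1)^3(9t+1)$&$I_6+I_3+I_2+I_1$
\end{tabular}
\end{center}
Let $g$ be translation by this section, and set $G=\langle g\rangle\cong\Z_n$. The multiples $e_0,\dots,e_{n-1}$ of the section are disjoint $(-1)$-curves.

We claim that $G$ permutes the components of every fiber transitively. Suppose a non-zero torsion section meets component $i$ of each fiber $I_r$. Shioda's height formula \cite{SS} gives $\sum i(r-i)/r=2$, summed over fibers. In particular, $G$ injects into the product of the component groups. The only solutions of order $n$ are
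\begin{equation}
4\cdot\tfrac12,\qquad 3\cdot\tfrac23,\qquad \tfrac34+\tfrac34+\tfrac12,\qquad \tfrac45+\tfrac65,\qquad \tfrac56+\tfrac23+\tfrac12 ,
\end{equation}
for $n=2,\dots,6$ respectively. In each of them $i$ is prime to $r$ at every reducible fiber, which proves the claim.

Contract the sections $e_j$ to points $p_j$, obtaining $\rho:B\to S$. Then $K_S^2=n$ and $-\rho^*K_S=F+\sum_je_j$, where $F$ is the fiber class. This class is positive on horizontal curves other than the $e_j$. It is also positive on fiber components, since each meets some $e_j$. So $S$ is a smooth del Pezzo surface of degree $n$ with a $G$-action. The fibration is given by a pencil $s_0,s_1\in H^0(S,-K_S)$ with simple base points $p_j$. Both sections are $G$-invariant, because translations fix the base and the holomorphic 1-form on the fibers.

Choose a fiber of type $I_n$, with components $\theta_j=g^j\theta_0$, and put $\ell_j=\rho(\theta_j)$. Each $\theta_j$ meets exactly one of the sections, so $-K_S\cdot\ell_j=1$. Also $\sum_j\ell_j=-K_S$. We define
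\begin{equation}\label{ab}
\alpha=\ell_1-\ell_0\in L,\qquad \beta=\sum_{j=0}^{n-1}j\,\ell_j .
\end{equation}
Since $(g^{-1}-1)\beta\equiv\sum_j\ell_j$ modulo $n$, we have
\begin{equation}\label{pair}
\beta\cdot(g-1)\mu\equiv-K_S\cdot\mu\pmod n\quad\text{for all }\mu\in H_2(S),\qquad \beta\cdot\alpha\equiv1\pmod n .
\end{equation}
We shall also use the identity
\begin{equation}\label{nalpha}
n\alpha=(g-1)(n\ell_0+K_S)\in(g-1)L .
\end{equation}

\subsection{The Compact Geometries}

Take a second copy $f':B'\to\PP^1$, with primed notation throughout. Compose $f'$ with a M\"obius transformation, so that one $I_1$ fiber of $B'$ lies over the same point as one $I_1$ fiber of $B$, and no other singular fibers are aligned. To arrange this, put both $I_1$ fibers at infinity and apply a generic translation.

The fiber product $Z=B\times_{\PP^1}B'$ is an anticanonical divisor in $B\times B'$, so it has trivial canonical class. Its only singularity is a node $o$, where the nodes of the two aligned fibers meet. Let $G$ act on $Z$ by $(g,g')$. This preserves the holomorphic 3-form. Translations act freely on the smooth points of a fiber, so the action is free on $Z^\circ=Z\setminus\{o\}$. Near $o$ there are coordinates in which
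\begin{equation}\label{node}
x_1x_2=x_3x_4,\qquad g:(x_1,x_2,x_3,x_4)\mapsto(\zeta x_1,\zeta^{-1}x_2,\zeta^\kappa x_3,\zeta^{-\kappa}x_4),
\end{equation}
with $\zeta$ a primitive $n$th root of unity and $\kappa$ prime to $n$.

Next we flop the $n^2$ curves $e_i\times_{\PP^1}e'_j$. The flop has explicit equations. In the bundle over $S\times S'$ of lines $[u:v]$ in $K_S\oplus K_{S'}$, set
\begin{equation}\label{flop}
\widehat Z=\{\,s_0(z)\,u=s'_0(z')\,v,\quad s_1(z)\,u=s'_1(z')\,v\,\}.
\end{equation}
Both $Z$ and $\widehat Z$ map onto the hypersurface $s_0s_1'=s_1s_0'$ in $S\times S'$, isomorphically away from the points $(p_i,p'_j)$. At those points $s_0,s_1,s_0',s_1'$ are local coordinates, and the two maps are the two small resolutions of a conifold. Thus $\widehat Z$ is projective, its only singularity is $o$, and $G$ acts freely away from $o$.

The locus $u=0$ in $\widehat Z$ consists of $n$ disjoint surfaces $S\times\{p'_j\}$. They avoid $o$, and $G$ permutes them freely. So $S\times\{p'_0\}$ embeds in the smooth locus of $\widehat Z/G$.

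It remains to resolve the image of $o$. By \cite{Davies}, the quotient of (\ref{node}) is toric. Its diagram is a parallelogram of area $n$ with primitive edges, and hence with $n-1$ interior lattice points. Successive star subdivisions at these points give $2n$ unimodular triangles, and so a crepant resolution $R$ with compact exceptional set $E$. Each subdivision has a relatively ample divisor supported on its exceptional set. Gluing $R$ into $\widehat Z/G$ therefore gives a smooth projective threefold $Y=Y_n$ with trivial canonical bundle. It contains $S$, with normal bundle $K_S$ by adjunction.

The surface $S$ can be shrunk within $Y$. Indeed, the $G$-invariant ample class $\mathcal O(1)-K_S-K_{S'}$ on $\widehat Z$ yields an ample class $H$ on $Y$ with $H|_S=-cK_S$ for some $c>0$. Then $H+cS$ is nef, and it vanishes exactly on the curves in $S$.

Finally, we check that $Y$ is simply connected. The smooth part of the fibration $Z^\circ\to\PP^1$ has a section. So $\pi_1(Z^\circ)$ is generated by loops in that section and loops in the two elliptic factors of a fiber. All of these lie in the simply connected surfaces $B\times_{\PP^1}e'_0$ and $e_0\times_{\PP^1}B'$, and thus $\pi_1(Z^\circ)=1$. Let $V\subset Z^\circ$ be the complement of the flopping curves. Removing curves from a smooth threefold changes neither $\pi_1$ nor $H_2$, so
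\begin{equation}
\pi_1(V)=1,\qquad H_2(V)=H_2(Z^\circ).
\end{equation}
The quotient $V/G$ is a Zariski open subset of $Y$. Its fundamental group is $G$, generated by a loop near $E$. This loop contracts in the simply connected toric variety $R$. Hence $\pi_1(Y)=1$.

\subsection{The Order of the Cycle}

We now prove that
\begin{equation}\label{kernel}
M=(g-1)L .
\end{equation}
For a $G$-module $N$, write $N_G=N/(g-1)N$.

We need one general fact. Suppose that $G$ acts freely on a simply connected space $P$ which contains an invariant 3-sphere. Then
\begin{equation}\label{lens}
H_2(P)_G\longrightarrow H_2(P/G)\quad\text{is injective}.
\end{equation}
To see this, use the exact sequence $H_3(P/G)\to H_3(G)\to H_2(P)_G\to H_2(P/G)$ from the Cartan-Leray spectral sequence \cite{Brown}. The lens space $S^3/G$ represents a generator of $H_3(G)=\Z_n$. So the first map is onto, and (\ref{lens}) follows.

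The space $V$ contains an invariant 3-sphere, namely a small sphere in the plane $x_2=x_4=0$ of (\ref{node}). Furthermore, $H_2(V/G)\to H_2(Y)$ is injective. Its kernel comes from $H_3(Y,V/G)$, which by duality is $H^3$ of the disjoint union of $E$ and the flopped curves. This group vanishes, since $R$ retracts onto $E$ and has only even cohomology. Altogether,
\begin{equation}\label{inj}
H_2(Z^\circ)_G\hookrightarrow H_2(Y).
\end{equation}

Let $i_j:B\to Z^\circ$ be the embedding $z\mapsto(z,e'_j(f(z)))$, and define
\begin{equation}
\phi:L\to H_2(Z^\circ),\qquad \phi(\lambda)=i_{0*}\rho^*\lambda .
\end{equation}
A cycle representing $\lambda$ can be chosen to avoid the points $p_j$, and then the flop does not affect it. So $\iota_*\lambda$ is the image of $\phi(\lambda)$ under (\ref{inj}). It therefore suffices to show that $\phi$ is equivariant, and that it induces an injection $L_G\to H_2(Z^\circ)_G$.

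\paragraph{Equivariance.}
Choose a disk $D\subset\PP^1$ containing all critical values of $f$, and no critical value of $f'$ except the shared one. For $\lambda\in L$ we have $F\cdot\rho^*\lambda=0$. Thus $\rho^*\lambda$ has a representative avoiding a smooth fiber, and we can push this representative into $f^{-1}(D)$.

Over $D$, the surface $B'$ has a single singular fiber, of type $I_1$. The section $e'_1$ is an $n$-torsion point fixed by the monodromy, so it equals $a/n$ times the vanishing cycle for some integer $a$. Replace $a/n$ by $\tau a/n$ with $0\le\tau\le1$. This gives a homotopy from $e'_0$ to $e'_1$ through sections over $D$. On the singular fiber the homotopy is the path $e^{2\pi i\tau a/n}$ in the smooth locus $\mathbb C^*$, so it avoids the node.

It follows that $i_0$ and $i_1$ are homotopic as maps $f^{-1}(D)\to Z^\circ$. Since $g\circ i_0=i_1\circ g$, we conclude that $g\phi(\lambda)=\phi(g\lambda)$.

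\paragraph{Injectivity.}
Let $\pi,\pi'$ be the projections of $Z^\circ$ to $B,B'$. Define a homomorphism
\begin{equation}
\chi:H_2(Z^\circ)\to\Z_n,\qquad \chi(c)=\sum_{j=0}^{n-1}j\,\big(\theta_j\cdot\pi_*c-\theta'_j\cdot\pi'_*c\big).
\end{equation}
Replacing $c$ by $gc$ shifts the index $j$ by one. This changes $\chi(c)$ by $F\cdot\pi_*c-F'\cdot\pi'_*c$, which vanishes because $f\circ\pi=f'\circ\pi'$. So $\chi$ descends to $H_2(Z^\circ)_G$. We have $\pi'_*\phi(\lambda)=(F\cdot\rho^*\lambda)\,e'_0=0$, and therefore
\begin{equation}\label{chi}
\chi(\phi(\lambda))\equiv\beta\cdot\lambda\pmod n .
\end{equation}

Now suppose that $\phi(\lambda)$ vanishes in $H_2(Z^\circ)_G$. Projecting to $B$ and then to $S$ gives $\lambda=(g-1)\mu$ for some $\mu\in H_2(S)$. Write $\mu=d\,\ell_0+\nu$, where $d=-K_S\cdot\mu$ and $\nu\in L$. Then
\begin{equation}\label{dec}
\lambda=d\,\alpha+(g-1)\nu .
\end{equation}
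By (\ref{pair}) and (\ref{chi}), $d\equiv\chi(\phi(\lambda))=0$ modulo $n$. Equation (\ref{nalpha}) now gives $\lambda\in(g-1)L$.

This proves (\ref{kernel}). By (\ref{pair}), the character $\lambda\mapsto\beta\cdot\lambda/n$ vanishes on $M$ and takes the value $1/n$ on $\alpha$. Together with (\ref{nalpha}), this shows that $\alpha$ has order exactly $n$ in $H_2(Y_n)$.

\subsection{The Surviving Fluxbranes}

To finish the proof of (\ref{main}), we compute $L/M=L_G$. By (\ref{dec}), the kernel of $L_G\to H_2(S)_G$ is the subgroup $\Z_n$ generated by $\alpha$. We claim that $H_2(S)_G$ has no torsion, so that $T=\Z_n$.

As a $G$-module, $H_2(S)$ is a direct summand of $H_2(B)$, so it is enough to treat $H_2(B)_G$. Let $B^\circ$ be $B$ with the finitely many points of non-trivial stabilizer removed. It is simply connected, it has the same $H_2$ as $B$, and it contains an invariant 3-sphere around the node of an $I_1$ fiber. By (\ref{lens}), $H_2(B)_G$ injects into $H_2(B^\circ/G)$. The latter injects into $H_2$ of the minimal resolution of $B/G$, because the exceptional chains of rational curves have $H^1=0$. This resolution is a rational surface, whose homology has no torsion. The claim follows.

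The rank of $L_G$ follows from the Shioda-Tate formula \cite{SS}. Over $\mathbb Q$, the group $H_2(B)$ is built from the span of $F$ and $\sum_je_j$, the root spaces of the reducible fibers, and the Mordell-Weil group. The group $G$ acts trivially on the first and last pieces. By transitivity, it has no invariants on the root spaces. Passing from $H_2(B)$ to $L$ removes the two invariant classes $F$ and $\sum_je_j$. So $k$ is the Mordell-Weil rank $8-\sum(r-1)$, summed over the fibers $I_r$. We obtain:\footnote{For the Hodge numbers, note that the generic fibers of $B$ and $B'$ are not isogenous, since they degenerate at different points. Divisor classes on $Z$ are then pulled back from $B$ and $B'$, with the single relation $F=F'$ \cite{Schoen}. Taking invariants and adding the exceptional divisors gives $h^{1,1}=2(k+2)-1+(n-1)$. Only the aligned fiber contributes to the Euler number of $Z$, which is $1$. So $Y_n$ has the Euler number of $E$, namely $2n$.}
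\begin{center}
\begin{tabular}{c|c|c|c|c}
$n$&$L$&Local symmetry&Surviving group $\mathcal A$&$(h^{1,1},h^{2,1})$ of $Y_n$\\\hline
2&$E_7$&$U(1)^7$&$U(1)^4\times\Z_2$&$(12,10)$\\
3&$E_6$&$U(1)^6$&$U(1)^2\times\Z_3$&$(9,6)$\\
4&$D_5$&$U(1)^5$&$U(1)\times\Z_4$&$(8,4)$\\
5&$A_4$&$U(1)^4$&$\Z_5$&$(7,2)$\\
6&$A_2\oplus A_1$&$U(1)^3$&$\Z_6$&$(8,2)$
\end{tabular}
\end{center}
In every case the $\Z_n$ factor is generated by the flux 4-brane wrapped on $\Lambda_3(\beta)$ with parameter $1/n$, where $\beta$ is given in (\ref{ab}).

The case $n=6$ can be written in toric coordinates. The surface $S$ is the toric del Pezzo surface of degree six, and the pencil and the group action are
\begin{equation}
w(z)=z_1+z_2+z_1z_2+\frac1{z_1}+\frac1{z_2}+\frac1{z_1z_2},\qquad g(z_1,z_2)=(z_1z_2,\,z_1^{-1}).
\end{equation}
The fibers $I_6,I_3,I_2,I_1$ lie at $w=\infty,-2,-3,6$. We may take $Z$ to be defined by
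\begin{equation}
\frac1{w(z)-6}-\frac1{w(z')-6}=1 .
\end{equation}
The $\ell_j$ are the six toric boundary curves. The difference of two adjacent ones has order six in $H_2(Y_6)$.

\section{Summary and Future Directions}

We have determined which fluxbranes of a del Pezzo singularity survive compactification, and have shown that the partially confining phase proposed in \cite{CHHT} is realized by compact geometries for all $2\le n\le6$. In these geometries hypercharge is massless, monopoles screen magnetic charge only in multiples of $n$, and flux tubes carry a conserved $\Z_n$ charge.

The geometric statements are proved above. Their interpretation uses the fluxbrane action of \cite{CHHT} and the usual identification of wrapped branes with homology classes. As in that reference, we have not specified an orientifold projection, cancelled tadpoles or stabilized moduli. These steps would be needed for a complete vacuum and for a computation of the decay rate.

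The bound of Appendix \ref{app} applies only to the class of gluings defined there, and we do not know whether some other Calabi-Yau threefold realizes $n>6$. It would also be useful to find examples with $S$ of degree one, the case used for model building in \cite{Buican}.

\appendix
\section{An Upper Bound on the Order}\label{app}

Let $S$ be any del Pezzo surface, and let $W$ be the Weyl group generated by the roots of $L$. We say that $M\subset L$ is of \emph{Weyl type} if it is generated by some set of roots together with the sublattices $(w-1)L$, for $w$ in some subset of $W$. This covers gluings in which certain roots become trivial and certain cycles are identified with their Weyl images. Automorphisms of $S$ act on $L$ through $W$ \cite{Dolgachev}, so (\ref{kernel}) is of Weyl type.

We show that if $M$ is of Weyl type, then every element of $T$ has order at most six. The method is the standard alcove analysis of stabilizers, as used in \cite{BFM}.

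If $S$ has degree at least seven, there is at most one pair of roots $\pm\delta$. Then $M$ is $0$, $\Z\delta$ or $2\Z\delta$, and $|T|\le2$. Otherwise $L$ is one of the root lattices $E_8$, $E_7$, $E_6$, $D_5$, $A_4$ and $A_2\oplus A_1$. By (\ref{A}), $T$ is dual to the group of connected components of $\mathcal A$. It is therefore enough to find, in each component, an element of order at most six.

Suppose first that $L$ is irreducible. Lift $\eta\in\mathcal A$ to $\xi\in L^*\otimes\R$. We act with $\widehat W=L^*\rtimes W$, conjugating $M$ accordingly, to put $\xi$ in the closed fundamental alcove. It then has coordinates $\xi_i\ge0$ with $\sum_ia_i\xi_i=1$. Here $i$ runs over the nodes of the affine Dynkin diagram, the $a_i$ are the marks, and $\xi_i$ for $i\ne0$ is the value of $\xi$ on the $i$th simple root.

Write $\widehat W=W_{\rm aff}\rtimes\Omega$, where $\Omega\cong L^*/L$ acts by diagram automorphisms. The closed alcove is a strict fundamental domain for $W_{\rm aff}$. So the stabilizer of $\xi$ is generated by the reflections in the walls $\xi_i=0$ that contain it, together with its stabilizer $\Omega_\xi\subset\Omega$.

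Choose an $\Omega_\xi$-orbit $O$ of nodes on which $\xi_i>0$, and let $a$ be their common mark. Let $\xi'$ have coordinates $1/(a|O|)$ on $O$ and zero elsewhere. The stabilizer of $\xi$ fixes $\xi'$, and hence it fixes the segment between them.

Each generating condition for $\mathcal A$ says that $\xi$ is fixed by an element of $\widehat W$. For a root $\delta\in M$, this element is the reflection in the hyperplane where $\delta$ takes the integer value $\xi(\delta)$. For $(w-1)L\subset M$, it is an element with linear part $w^{-1}$. The whole segment therefore maps into $\mathcal A$. So $\xi'$ lies in the component of $\eta$, and its order divides $a|O|$. The affine diagrams allow only the following values:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$L$&$E_8$&$E_7$&$E_6$&$D_5$&$A_4$\\\hline
$a|O|$&$1,\dots,6$&$1,2,3,4,6$&$1,2,3,6$&$1,2,4$&$1,5$
\end{tabular}
\end{center}
For $A_2\oplus A_1$, the stabilizer is a product, and we apply the same argument to each factor. The two orders divide $3$ and $2$, so the order of $\xi'$ divides $6$. This proves the bound. Combined with the threefolds $Y_n$, it shows that an order $n>1$ occurs for a compactification of Weyl type if and only if $n\le6$.

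\end{document}
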